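\documentclass{amsart}
\usepackage[matrix,arrow]{xy}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\Kat}{\mathrm{Kat}}
\newcommand{\nbar}{\overline{\mathfrak{n}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\title{Jacquet functor and Kashiwara-Malgrange filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Abe and Mieda which identifies the
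partial Jacquet functors with nearby cycles on a deformation of the
De Concini-Procesi compactification.
\end{abstract}

\maketitle

\section{Introduction}
The Jacquet module of a representation of a real reductive group is defined by
a completion~\cite{Cas}, and it can also be obtained by a passage to a limit in
geometry. Emerton-Nadler-Vilonen~\cite{ENV} showed this on the flag variety.
Abe-Mieda~\cite{AM} moved the limit to the boundary of the symmetric variety,
and treated the Jacquet functors between any two nested standard parabolic
subgroups. Both papers build a filtration out of the completion, and then work
to prove that it is the Kashiwara-Malgrange filtration. Here we argue in the
opposite direction. The Kashiwara-Malgrange filtration exists for every
holonomic module, and the Poincar\'e-Birkhoff-Witt theorem shows in a few lines
that it defines the right topology. The finiteness theory of Jacquet modules
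then drops out of the proof.

Let us formulate the result. Let $G$ be a connected complex semisimple group of
adjoint type, and $G_\R=K_\R A_\R N_\R$ an Iwasawa decomposition of a real form.
Dropping the subscript $\R$ means complexification, and Lie algebras are written
in fraktur. Thus $K=G^\theta$ for the Cartan involution $\theta$, and $A$ is a
torus which $\theta$ inverts. Let $\Pi$ be the set of simple restricted roots.
A subset $\Theta\subset\Pi$ gives a parabolic subgroup
$P_\Theta=L_\Theta N_\Theta$ with $L_\Theta=M_\Theta A_\Theta$, and
$K_\Theta=K\cap M_\Theta$ is the centralizer of $A_\Theta$ in $K$. A bar marks
the opposite unipotent radical.

The De Concini-Procesi compactification $X$ of $G/K$ has boundary divisors
$Y_\alpha$ ($\alpha\in\Pi$). Deform $X$ to the normal cones of these divisors,
one after another, and delete their strict transforms. The result is a family
$f\colon\mathcal{Z}\to\Aff^\Pi$, with the following structure.

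\begin{prop}[{\cite[Proposition~1.1]{AM}}]\label{prop:Z}
The part of $\mathcal{Z}$ over $\Gm^\Theta\times\{0\}^{\Pi\setminus\Theta}$ is
isomorphic to $G/K_\Theta N_\Theta\times\Gm^\Theta$.
\end{prop}

Write $\HC_{\Theta,\rho}$ for the category of finitely generated
$(\mathfrak{g},K_\Theta N_\Theta)$-modules on which the center $Z(\mathfrak{g})$
of $U=U(\mathfrak{g})$ acts as on the trivial representation. Given
$\Theta_2\subset\Theta_1\subset\Pi$ and $V\in\HC_{\Theta_1,\rho}$, the partial
Jacquet module is
\[
 J_{\Theta_2,\Theta_1}(V)=\Bigl\{v\in\varprojlim_r
 V/(\mathfrak{m}_{\Theta_1}\cap\nbar_{\Theta_2})^rV\Bigm|
 \mathfrak{n}_{\Theta_2}^lv=0\text{ for some }l\Bigr\}.
\]
If $B$ is a Borel subgroup, localization and the Riemann-Hilbert correspondence
yield
\[
 \HC_{\Theta,\rho}\xrightarrow[\sim]{\ \Delta_\Theta\ }
 \Perv_{K_\Theta N_\Theta}(G/B)\simeq\Perv_B(G/K_\Theta N_\Theta),
\]
where $\Perv_S$ stands for $S$-equivariant perverse sheaves. We call the
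composite $\Delta'_\Theta$.

Choose integers $n_\alpha>0$ for $\alpha\in\Theta_1\setminus\Theta_2$ and, as in
\cite[Section~5]{AM}, consider the curve
\[
 \nu\colon\Aff^1\to\Aff^\Pi,\qquad
 \nu(t)=\bigl(0^{\Pi\setminus\Theta_1},
 (t^{n_\alpha})_{\alpha\in\Theta_1\setminus\Theta_2},1^{\Theta_2}\bigr).
\]
Let $f_\nu\colon\mathcal{Z}_\nu\to\Aff^1$ be the pullback of $f$.
Proposition~\ref{prop:Z} identifies $f_\nu^{-1}(0)$ with
$G/K_{\Theta_2}N_{\Theta_2}$ and provides a projection
$p_\nu\colon f_\nu^{-1}(\Gm)\to G/K_{\Theta_1}N_{\Theta_1}$. Set
$\Kat_\nu=R\psi\circ p_\nu^*$, where $R\psi$ denotes the unshifted nearby cycles.

\begin{thm}[{\cite[Theorem~1.2]{AM}}]\label{thm:main}
For all $\Theta_2\subset\Theta_1\subset\Pi$ and all $(n_\alpha)$, the functor
$J_{\Theta_2,\Theta_1}$ takes values in $\HC_{\Theta_2,\rho}$, and the diagram
\[
\xymatrix@C=4em{
\HC_{\Theta_1,\rho}\ar[r]^{J_{\Theta_2,\Theta_1}}\ar[d]_{\Delta'_{\Theta_1}} &
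\HC_{\Theta_2,\rho}\ar[d]^{\Delta'_{\Theta_2}}\\
\Perv_B(G/K_{\Theta_1}N_{\Theta_1})\ar[r]^{\Kat_\nu} &
\Perv_B(G/K_{\Theta_2}N_{\Theta_2})
}
\]
commutes up to an isomorphism of functors.
\end{thm}

The proof in \cite{AM}, together with the part of \cite{ENV} which it invokes,
uses Casselman's subrepresentation theorem, the Casselman-Osborne theorem on
finite generation over $U(\nbar)$, an Artin-Rees lemma, and the result of
Hecht-Schmid~\cite{HS} that $\nbar_\Theta$-coinvariants are Harish-Chandra
modules. For $(\Theta_2,\Theta_1)=(\emptyset,\Pi)$ there is a second route:
Chen-Yom Din~\cite{CY} express the nearby cycles by averaging functors, and
Chen-Gaitsgory-Yom Din~\cite{CGY} do the same for the Jacquet functor. It passes
through the Matsuki correspondence and the long intertwining functor on derived
categories. We use none of these results. Apart from what is needed to state
the theorem, our inputs are the Harish-Chandra homomorphism, base change for
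nearby cycles, and the general theorem of Kashiwara and Malgrange. All three are
inputs of \cite{AM} as well.

The paper is arranged as follows. Section~\ref{sec:cone} describes $\mathcal{Z}$
as a torus bundle over $X$. This point of view is familiar from the work of
Vinberg~\cite{Vin} and Brion~\cite{Bri}, and from the boundary degenerations of
\cite{SV}. Section~\ref{sec:Jacquet} contains the new step, which identifies the
Jacquet module with the graded module of any filtration having two formal
properties. In Section~\ref{sec:geometric} we read off these properties from the
Kashiwara-Malgrange theorem, in the coordinates of \cite{ENV}.
Section~\ref{sec:symmetric} proves Proposition~\ref{prop:Z} and
Theorem~\ref{thm:main}; the idea of comparing $G/B$ with $\mathcal{Z}_\nu$
through $G\times\Aff^1$ is that of \cite{AM}.

\section{Normal cones and torus bundles}\label{sec:cone}
In this section $X$ may be any smooth variety with a strict normal crossing
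divisor $\bigcup_{\alpha\in\Pi}Y_\alpha$, and $f\colon\mathcal{Z}\to\Aff^\Pi$ is
defined as in the introduction. Let $\mathbb{L}_\alpha$ be the line bundle with
sheaf of sections $\mathcal{O}_X(Y_\alpha)$, and $\sigma_\alpha$ its canonical
section.

\begin{lem}\label{lem:bundle}
There is a canonical identification
\[
 \mathcal{Z}=\{(x,(v_\alpha))\mid x\in X,\
 v_\alpha\in\mathbb{L}_{\alpha,x}\setminus\{0\}\},\qquad
 f(x,(v_\alpha))=(\sigma_\alpha(x)/v_\alpha)_\alpha .
\]
The morphism $f$ is smooth.
\end{lem}
\begin{proof}
On an affine open set $\Spec R$, let $u_\alpha$ be an equation of $Y_\alpha$.
The deformation to the normal cone of $Y_\alpha$ is
\[
 \Spec R[t_\alpha,u_\alpha/t_\alpha]
 =\Spec R[t_\alpha,v_\alpha]/(t_\alpha v_\alpha-u_\alpha).
\]
In a system of local coordinates, this replaces $u_\alpha$ by the pair
$t_\alpha,v_\alpha$ and keeps the other coordinates. So the strict transform of
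$Y_\alpha$ is $\{v_\alpha=0\}$, and the other divisors keep their equations.
Multiplying $u_\alpha$ by a unit multiplies $v_\alpha$ by the same unit. Hence
the iterated deformation is given globally by
$t_\alpha v_\alpha=\sigma_\alpha(x)$ with $v_\alpha\in\mathbb{L}_{\alpha,x}$
($\alpha\in\Pi$), and $\mathcal{Z}$ is the locus where no $v_\alpha$ vanishes.
At any point the forms $d(u_\alpha/v_\alpha)$ are linearly independent, because
the $du_\alpha$ with $u_\alpha=0$ are. Thus $f$ is smooth.
\end{proof}

The torus $\Gm^\Pi$ acts on $\mathcal{Z}$ by
$\tau*(x,(v_\alpha))=(x,(\tau_\alpha v_\alpha))$, and
$f(\tau*z)=\tau^{-1}f(z)$. Put $t_\Theta=(1^\Theta,0^{\Pi\setminus\Theta})$ and
regard $\Gm^\Theta$ as a subtorus of $\Gm^\Pi$. We obtain an isomorphism
\begin{equation}\label{eq:trivialization}
 f^{-1}(\Gm^\Theta t_\Theta)\xrightarrow{\sim}f^{-1}(t_\Theta)\times\Gm^\Theta,
 \qquad z\mapsto(\tau*z,\tau)\quad\text{if }f(z)=\tau t_\Theta .
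\end{equation}
Its first component retains exactly the point $x$ and the normal vectors
$v_\alpha$ ($\alpha\notin\Theta$). It is therefore the usual trivialization of a
deformation to the normal cone away from zero, and it is the one which defines
$p_\nu$.

\section{The partial Jacquet functors}\label{sec:Jacquet}
From now on we fix $\Theta_2\subset\Theta_1$, the integers $n_\alpha$, and
$V\in\HC_{\Theta_1,\rho}$. We shorten the subscript $\Theta_i$ to $i$ and write
\[
 J=J_{\Theta_2,\Theta_1},\qquad \mathfrak{c}=\mathfrak{m}_1\cap\nbar_2,\qquad
 \widehat{V}=\varprojlim_r V/\mathfrak{c}^rV .
\]
Since $\mathfrak{c}$ acts nilpotently on $\mathfrak{g}$ and is normalized by
$K_2$, the actions of $\mathfrak{g}$ and $K_2$ on $V$ are $\mathfrak{c}$-adically
continuous. They extend to $\widehat{V}$, which has the same infinitesimal
character as $V$.

As $G$ is adjoint, the simple restricted roots identify $A$ with $\Gm^\Pi$. Let
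$\lambda\colon\Gm\to A$ have coordinates $t^{n_\alpha}$ for
$\alpha\in\Theta_1\setminus\Theta_2$ and $1$ otherwise, and put $H=d\lambda(1)$.
Define $E\in\mathfrak{a}$ by $\alpha(E)=0$ for $\alpha\in\Theta_1$ and
$\alpha(E)=1$ for $\alpha\in\Pi\setminus\Theta_1$. Then $E\in\mathfrak{a}_1$ and
$E,H\in\mathfrak{a}_2$, and $K_2$ centralizes $E$ and $\lambda$. The weights of
$E$ and $H$ on $\mathfrak{g}$ are integers, and they satisfy
\begin{equation}\label{eq:weights}
\begin{array}{c|c|c|c|c}
 \mathfrak{c}&\nbar_1&\mathfrak{p}_2&\mathfrak{n}_2&\mathfrak{a}\oplus\nbar\\
 \hline
 E=0,\ H\le-1&E\le-1&H\ge0&E+H\ge1&E\le0,\ H\le0.
\end{array}
\end{equation}
Set $U_j=\{u\in U\mid [H,u]=ju\}$ and $U_{\le k}=\bigoplus_{j\le k}U_j$.

The first lemma is classical (cf.~\cite[Lemma~3.1]{AM}).

\begin{lem}\label{lem:finite}
Let $Q$ be a $\mathfrak{g}$-module with an infinitesimal character, and
$h\in\mathfrak{a}_\Theta$. For each $l\ge1$, a nonzero polynomial in $h$ kills
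$Q^{(l)}=\{v\in Q\mid\mathfrak{n}_\Theta^lv=0\}$.
\end{lem}
\begin{proof}
The Harish-Chandra homomorphism
$\gamma\colon Z(\mathfrak{g})\to Z(\mathfrak{l}_\Theta)$ satisfies
$z-\gamma(z)\in U\mathfrak{n}_\Theta$, and $Z(\mathfrak{l}_\Theta)$ is integral
over its image. This image acts on $Q^{(1)}$ by scalars and
$h\in Z(\mathfrak{l}_\Theta)$, which settles the case $l=1$. Suppose that $b(h)$
kills $Q^{(l)}$. If $x\in\mathfrak{n}_\Theta$ has restricted root $\beta$, then
$x\,b(h+\beta(h))=b(h)x$ kills $Q^{(l+1)}$. So $\prod_\beta b(h+\beta(h))$ maps
$Q^{(l+1)}$ into $Q^{(1)}$, and we conclude by induction.
\end{proof}

In particular $V=\bigoplus_{\mu\in\C}V_\mu$, where $V_\mu$ is the generalized
$\mu$-eigenspace of $E$. We call a $K_2$-stable increasing filtration
$(F_kV)_{k\in\Z}$ \emph{adapted} if it has the following two properties.
\begin{enumerate}
\item[(F1)] There are finitely many generators $v_i$ of $V$ and integers $k_i$
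such that $F_kV=\sum_iU_{\le k-k_i}v_i$ for all $k$.
\item[(F2)] Each $\gr_kV=F_kV/F_{k-1}V$ is killed by a nonzero polynomial in $H$
whose roots have real parts in $(k-1,k]$.
\end{enumerate}
Such a filtration will be supplied by Lemma~\ref{lem:adapted}; in this section
we suppose that one is given. By (F1) it is exhaustive and
$U_jF_kV\subset F_{k+j}V$. So $\gr V=\bigoplus_k\gr_kV$ is a finitely generated
$U$-module, with $U_j$ acting in degree $j$. Also $F_kV$ is $E$-stable, hence it
is the sum of the spaces $F_kV_\mu=F_kV\cap V_\mu$.

The next lemma says that $F$ defines the $\mathfrak{c}$-adic topology on each
$V_\mu$. (When $\Theta_1=\Pi$, we have $E=0$ and $V=V_0$.)

\begin{lem}\label{lem:topology}
\begin{enumerate}
\item There is an integer $e$ such that $V=F_eV=\bigoplus_{\re\mu\le e}V_\mu$.
In particular, $\mathfrak{c}^rV\subset F_{e-r}V$ for all $r\ge0$.
\item Given $\mu$ and $r$, we have $F_lV_\mu\subset\mathfrak{c}^rV_\mu$ for
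$l\ll0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1)
Let $W$ be a finite-dimensional $K_1N_1$-stable subspace generating $V$. The
Iwasawa decomposition of $\mathfrak{l}_1$ gives
$\mathfrak{g}=(\mathfrak{a}\oplus\nbar)\oplus(\mathfrak{k}_1\oplus\mathfrak{n}_1)$,
so $V=U(\mathfrak{a}\oplus\nbar)W$. For large $e$, both $F_eV$ and
$\bigoplus_{\re\mu\le e}V_\mu$ contain $W$. By \eqref{eq:weights} both are stable
under $\mathfrak{a}\oplus\nbar$, so both equal $V$. The last assertion holds
because $\mathfrak{c}\subset U_{\le-1}$.

(2)
Take $d\ge1$ such that all $H$-weights of $\mathfrak{g}$ are at least $-d$, and a
positive integer $m>e-\re\mu$. Order a basis of weight vectors according to
$\mathfrak{g}=\mathfrak{c}\oplus\nbar_1\oplus\mathfrak{p}_2$. The $H$-weights of
$\mathfrak{p}_2$ are nonnegative. Hence an ordered monomial of $H$-weight at most
$-d(r+m)$ has at least $r$ factors from $\mathfrak{c}$ or at least $m$ factors
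from $\nbar_1$. By (F1) and the Poincar\'e-Birkhoff-Witt theorem,
\[
 F_lV\subset\mathfrak{c}^rV+U(\mathfrak{c})\,\nbar_1^{\,m}V\qquad(l\ll0).
\]
Project this inclusion to $V_\mu$. The first term goes to $\mathfrak{c}^rV_\mu$.
The second goes to zero, since the eigenvalues of $E$ on it have real parts at
most $e-m$.
\end{proof}

\begin{prop}\label{prop:gr}
There is an isomorphism $J(V)\simeq\gr V$ which commutes with $\mathfrak{g}$ and
$K_2$ and is natural for filtered morphisms. In particular
$J(V)\in\HC_{\Theta_2,\rho}$.
\end{prop}
\begin{proof}
A subscript $\mu,\xi$ will denote the generalized eigenspace of $(E,H)$ with
eigenvalue $(\mu,\xi)$. Fix $(\mu,\xi)$ and let $k$ be the integer with
$k-1<\re\xi\le k$. By (F2), $H-\xi$ is injective on $V/F_kV$. So for $r>e-k$,
Lemma~\ref{lem:topology}~(1) gives a map
\begin{equation}\label{eq:comparison}
 (V/\mathfrak{c}^rV)_{\mu,\xi}\to(V/F_{k-1}V)_{\mu,\xi}=(\gr_kV)_{\mu,\xi}.
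\end{equation}
To see that it is bijective, take $l\ll0$ as in Lemma~\ref{lem:topology}~(2) and
consider the surjection $V_\mu/\mathfrak{c}^rV_\mu\to V_\mu/F_{k-1}V_\mu$. Its
source is a quotient of $F_eV_\mu/F_lV_\mu$, so by (F2) it is the sum of its
generalized $H$-eigenspaces. Its kernel is a quotient of
$F_{k-1}V_\mu/F_lV_\mu$, where the eigenvalues of $H$ have real parts at most
$k-1$. Thus $\xi$ does not occur in the kernel, and \eqref{eq:comparison} is
bijective.

It follows that the inverse system $(V/\mathfrak{c}^rV)_{\mu,\xi}$ is eventually
constant, whence $\widehat{V}_{\mu,\xi}\simeq(\gr_kV)_{\mu,\xi}$. Summing over
$(\mu,\xi)$, we get
\begin{equation}\label{eq:sum}
 \bigoplus_{\mu,\xi}\widehat{V}_{\mu,\xi}\xrightarrow{\sim}\gr V .
\end{equation}
This map is induced by the projections $\widehat{V}\to V/F_{k-1}V$, so it is
natural and commutes with $K_2$. It also commutes with $\mathfrak{g}$. Indeed, an
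$\mathfrak{a}$-weight vector $x\in\mathfrak{g}\cap U_j$ shifts both $\xi$ and $k$
by $j$, and the projections carry its action on $\widehat{V}$ to the map
$x\colon V/F_{k-1}V\to V/F_{k+j-1}V$.

The source of \eqref{eq:sum} contains $J(V)$, by Lemma~\ref{lem:finite} applied
to $\widehat{V}$ and $E,H\in\mathfrak{a}_2$. On the other hand, its nonzero
summands have $\re(\mu+\xi)\le2e$ by Lemma~\ref{lem:topology}~(1), and
$\mathfrak{n}_2$ raises $\re(\mu+\xi)$ by at least $1$. Hence it is equal to
$J(V)$.

Finally, $\gr V$ is a finitely generated $(\mathfrak{g},K_2)$-module, and the
locally nilpotent action of $\mathfrak{n}_2$ on $J(V)$ integrates to $N_2$. So
$J(V)\in\HC_{\Theta_2,\rho}$.
\end{proof}

\section{Nearby cycles on the flag variety}\label{sec:geometric}
We normalize the de Rham functor $\DR$ so that it sends regular holonomic
modules to perverse sheaves. The following theorem states the existence of the
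Kashiwara-Malgrange filtration and its relation to nearby cycles; see also
\cite{MM}. Since $t$ is invertible on the module, the filtration is
$(t^k\mathscr{L})_{k\in\Z}$ and we only record its zeroth term.

\begin{thm}[Kashiwara~\cite{Kas}, Malgrange~\cite{Mal}]\label{thm:KM}
Let $Y$ be a smooth variety and $\mathscr{M}$ a regular holonomic
$\mathscr{D}$-module on $Y\times\Gm$, viewed as a sheaf on $Y$. There is a unique
coherent $\mathscr{D}_Y[t]\langle t\partial_t\rangle$-submodule
$\mathscr{L}\subset\mathscr{M}$ such that $\mathscr{M}=\bigcup_kt^{-k}\mathscr{L}$
and $b(t\partial_t)\mathscr{L}\subset t\mathscr{L}$ for some nonzero polynomial
$b$ whose roots have real parts in $[0,1)$. The $\mathscr{D}_Y$-module
$\mathscr{L}/t\mathscr{L}$ is regular holonomic, and
\[
 \DR(\mathscr{L}/t\mathscr{L})\simeq R\psi(\DR\mathscr{M})[-1].
\]
Both $\mathscr{L}$ and this isomorphism are functorial in $\mathscr{M}$ and
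compatible with automorphisms of $Y$.
\end{thm}

Put $\mathscr{D}=\mathscr{D}_{G/B}$. By Beilinson-Bernstein (\cite{BB},
\cite[Chapter~11]{HTT}), $\Gamma(G/B,\mathscr{D})$ is the quotient of $U$ by the
trivial infinitesimal character, every quasi-coherent $\mathscr{D}$-module is
generated by its global sections, and $\Gamma$ is an exact equivalence from these
modules to $\Gamma(G/B,\mathscr{D})$-modules. The localization
$\mathscr{V}=\mathscr{D}\otimes_UV$ is regular holonomic, because $K_1N_1$ has
finitely many orbits on $G/B$, and $\Delta_1(V)=\DR\mathscr{V}$.

Let $a_\lambda\colon G/B\times\Gm\to G/B$ be the map $(x,t)\mapsto\lambda(t)x$,
and put $\Psi_\lambda=R\psi\circ a_\lambda^*$. We apply Theorem~\ref{thm:KM} to
$\mathscr{M}=a_\lambda^*\mathscr{V}$.

\begin{lem}\label{lem:adapted}
The module $V$ has a functorial adapted filtration for which
$\Gamma(G/B,\mathscr{L}/t\mathscr{L})=\gr V$, compatibly with $\mathfrak{g}$ and
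$K_2$.
\end{lem}
\begin{proof}
Following \cite[Section~4]{ENV}, write $a_\lambda$ as the automorphism
$(x,t)\mapsto(\lambda(t)x,t)$ followed by the first projection. This identifies
$\Gamma(\mathscr{M})$ with $V[t,t^{-1}]$, and the chain rule gives
\begin{equation}\label{eq:action}
 u\cdot t^kv=t^{k+j}uv\quad(u\in U_j),\qquad
 t\partial_t\cdot t^kv=t^k(k-H)v .
\end{equation}
(For the signs, note that $G$ acts on functions by
$(g\varphi)(x)=\varphi(g^{-1}x)$. So $a_\lambda^*\varphi=\lambda(t)^{-1}\varphi$,
and $u\lambda(t)^{-1}=t^j\lambda(t)^{-1}u$.) As $K_2$ centralizes $\lambda$, it
acts on $\mathscr{M}$, and its action on $V[t,t^{-1}]$ is the given one on the
coefficients.

By \eqref{eq:action}, the operator $t\partial_t+H$ is the scalar $k$ on $t^kV$.
It preserves $\Lambda=\Gamma(\mathscr{L})$, so
\[
 \Lambda=\bigoplus_{k\in\Z}t^kF_kV
\]
for certain subspaces $F_kV\subset V$. They increase with $k$ because
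$t\Lambda\subset\Lambda$, and they exhaust $V$ because
$\mathscr{M}=\bigcup_kt^{-k}\mathscr{L}$. They are functorial and $K_2$-stable
because $\mathscr{L}$ is. Exactness of $\Gamma$ gives
$\Gamma(\mathscr{L}/t\mathscr{L})=\Lambda/t\Lambda=\gr V$. On $\gr_kV$ the
relation $b(t\partial_t)=0$ reads $b(k-H)=0$, which is (F2).

The sheaf $\mathscr{L}$ is coherent over
$\mathscr{D}[t]\langle t\partial_t\rangle$ and is generated by $\Lambda$. So it
is generated by finitely many sections $t^{k_i}v_i$. By exactness of $\Gamma$,
they generate $\Lambda$ over $U[t]\langle t\partial_t\rangle$. They even generate
it over $U[t]$, since $t\partial_t$ acts on $t^{k_i}V$ as $k_i-H$. Taking the
coefficient of $t^k$ gives (F1).
\end{proof}

\begin{thm}\label{thm:flag}
There is an isomorphism $\Psi_\lambda(\Delta_1(V))\simeq\Delta_2(J(V))$ in
$\Perv_{K_2}(G/B)$, natural in $V\in\HC_{\Theta_1,\rho}$.
\end{thm}
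\begin{proof}
Lemma~\ref{lem:adapted} and Proposition~\ref{prop:gr} show that
$J(V)\in\HC_{\Theta_2,\rho}$ and that
$\mathscr{L}/t\mathscr{L}\simeq\mathscr{D}\otimes_UJ(V)$. Since
$\DR\mathscr{M}=a_\lambda^*\Delta_1(V)[1]$, Theorem~\ref{thm:KM} gives the
isomorphism. Every step is natural and commutes with each element of $K_2$. This
implies $K_2$-equivariance, which can be tested on the corresponding
representations.
\end{proof}

\section{The symmetric variety}\label{sec:symmetric}
We keep the identification $A=\Gm^\Pi$, under which
$A_\Theta=\Gm^{\Pi\setminus\Theta}$. The following properties of $X$ are due to
De Concini-Procesi~\cite{DP}; see also \cite{DS}.
\begin{enumerate}
\item[(C1)] $X$ is a smooth $G$-variety, and the complement of the open orbit
$G/K$ is a strict normal crossing divisor $\bigcup_{\alpha\in\Pi}Y_\alpha$. The
points which lie on $Y_\alpha$ exactly for $\alpha\notin\Theta$ form a single
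orbit $X_\Theta$.
\item[(C2)] There is a morphism $y\colon\Aff^\Pi\to X$ with $y(a^{-2})=aK$ for
$a\in A$. The map $(\overline{n},c)\mapsto\overline{n}y(c)$ is an open embedding
$\overline{N}\times\Aff^\Pi\to X$, and in this chart $Y_\alpha$ has the equation
$c_\alpha=0$.
\item[(C3)] The stabilizer of $y(t_\Theta)$ is $K_\Theta A_\Theta N_\Theta$.
\end{enumerate}

The bundles $\mathbb{L}_\alpha$ are $G$-equivariant and the sections
$\sigma_\alpha$ are invariant. So the action of $G$ on $\mathcal{Z}$ preserves
$f$ and commutes with $*$. By (C2), the formula
\[
 s(c)=\bigl(y(c),(\sigma_\alpha(y(c))/c_\alpha)_\alpha\bigr)
\]
extends from $\Gm^\Pi$ to a section $s\colon\Aff^\Pi\to\mathcal{Z}$ of $f$. We
have
\begin{equation}\label{eq:section}
 a\,s(c)=a^{-2}*s(a^{-2}c)\qquad(a\in A,\ c\in\Aff^\Pi).
\end{equation}
For $c\in\Gm^\Pi$ this is immediate from $a\,y(c)=y(a^{-2}c)$, and the general
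case follows by density. Put $x_\Theta=s(t_\Theta)$.

\begin{lem}\label{lem:fiber}
\begin{enumerate}
\item The group $K_\Theta$ fixes $s(c)$ for every
$c\in\{1\}^\Theta\times\Aff^{\Pi\setminus\Theta}$.
\item The map $g\mapsto gx_\Theta$ induces
$G/K_\Theta N_\Theta\simeq f^{-1}(t_\Theta)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1)
The point $s(1)$ is fixed by $K$. Hence $K_\Theta$ fixes
$s(a^{-2})=a^2*(a\,s(1))$ for $a\in A_\Theta$, and we pass to the closure.

(2)
By Lemma~\ref{lem:bundle}, $f^{-1}(t_\Theta)$ is a $G$-equivariant principal
$\Gm^{\Pi\setminus\Theta}$-bundle over the orbit $X_\Theta$. The stabilizer
$K_\Theta A_\Theta N_\Theta$ of $y(t_\Theta)$ acts on the fiber through
$x_\Theta$ by a homomorphism to $\Gm^{\Pi\setminus\Theta}=A_\Theta$. This
homomorphism is trivial on $K_\Theta$ by (1), and on $N_\Theta$ by unipotence. On
$A_\Theta$ it is $a\mapsto a^{-2}$ by \eqref{eq:section}. It is therefore
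surjective, so $G$ is transitive on $f^{-1}(t_\Theta)$. Its kernel is
$K_\Theta N_\Theta$, since an element $a\in A_\Theta$ with $a^2=1$ is fixed by
$\theta$ and thus lies in $K_\Theta$.
\end{proof}

Proposition~\ref{prop:Z} follows from (2) and \eqref{eq:trivialization}. We come
to the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already seen that $J$ takes values in $\HC_{\Theta_2,\rho}$. Define
$\varpi\colon G\to G/B$ by $\varpi(g)=g^{-1}B$, and let
$o_i\colon G\to G/K_iN_i$ be the quotient map. Let $B\times K_iN_i$ act on $G$ by
$(b,h)g=bgh^{-1}$. By definition, $\Delta_i'$ is characterized by an equivariant
isomorphism
\begin{equation}\label{eq:Delta}
 o_i^*\circ\Delta_i'\simeq\varpi^*\circ\Delta_i[\delta],
\end{equation}
where $\delta=\dim B-\dim K_iN_i=\dim B-\dim K$.

Let $\pi\colon\widetilde{\mathcal{Z}}\to\mathcal{Z}_\nu$ be the base change along
$t\mapsto t^2$, so that
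$\widetilde{\mathcal{Z}}=\{(z,t)\mid f(z)=\nu(t^2)\}$. The map $\pi$ is finite
and identifies the fibers over $0$, and the universal covering of $\Gm$ factors
through $t\mapsto t^2$. Proper base change therefore gives
$\Kat_\nu\simeq R\psi\circ(p_\nu\pi)^*$. Consider the morphisms
\[
 G/B\times\Aff^1\xleftarrow{\ \varpi\times\mathrm{id}\ }G\times\Aff^1
 \xrightarrow{\ q\ }\widetilde{\mathcal{Z}},\qquad
 q(g,t)=\bigl(g\,s(\nu(t^2)),t\bigr).
\]
The left one is smooth. So is $q$: its source and target are smooth over
$\Aff^1$, and on each fiber it is an orbit map onto a homogeneous space, by
Lemma~\ref{lem:fiber}~(2) and \eqref{eq:trivialization}. Over $t=0$ it is $o_2$.

For $t\ne0$ we have $\nu(t^2)=\lambda(t)^2t_{\Theta_1}$, and
\eqref{eq:trivialization} and \eqref{eq:section} give
\[
 p_\nu\pi q(g,t)=g\bigl(\lambda(t)^2*s(\lambda(t)^2t_{\Theta_1})\bigr)
 =g\lambda(t)^{-1}x_{\Theta_1}.
\]
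Thus the map $\phi(g,t)=g\lambda(t)^{-1}$ on $G\times\Gm$ satisfies
$o_1\phi=p_\nu\pi q$, and also
$\varpi\phi=a_\lambda\circ(\varpi\times\mathrm{id})$. Nearby cycles commute with
smooth pullback. Using \eqref{eq:Delta} and Theorem~\ref{thm:flag}, we get
natural isomorphisms
\begin{align*}
 o_2^*\,\Kat_\nu(\Delta_1'V)
 &\simeq R\psi(\phi^*o_1^*\Delta_1'V)
 \simeq R\psi(\phi^*\varpi^*\Delta_1V)[\delta]\\
 &\simeq\varpi^*\Psi_\lambda(\Delta_1V)[\delta]
 \simeq\varpi^*\Delta_2(JV)[\delta]
 \simeq o_2^*\Delta_2'(JV).
\end{align*}

Let $B$ act trivially on $G/B$, and $K_2$ trivially on $\widetilde{\mathcal{Z}}$,
$\mathcal{Z}_\nu$ and $G/K_iN_i$. Then all the maps above are
$B\times K_2$-equivariant. For $q$ this is Lemma~\ref{lem:fiber}~(1), and for
$\phi$ it holds because $K_2$ centralizes $\lambda$. So the composite isomorphism
is $B\times K_2$-equivariant. It is $N_2$-equivariant too, as is every morphism
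between perverse sheaves equivariant under a connected group. Hence it descends
along $o_2$ to a natural isomorphism
$\Kat_\nu(\Delta_1'V)\simeq\Delta_2'(JV)$ in $\Perv_B(G/K_2N_2)$.
\end{proof}

\begin{rem}
Since $\Kat_\nu$ is exact, so is $J_{\Theta_2,\Theta_1}$ on
$\HC_{\Theta_1,\rho}$. Like the finite generation of $J_{\Theta_2,\Theta_1}(V)$,
this known fact comes out of the proof and was not used in it.
\end{rem}

\end{document}
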